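\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage{sectsty}
\sectionfont{\large}

\newcommand{\grad}{\nabla}
\newcommand{\laplace}{\Delta}
\renewcommand{\div}{\grad\cdot}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\on}{\omega^{\nu}}
\newcommand{\un}{u^{\nu}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{{\rm d}}
\newcommand{\dx}{\,\dd x}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{flushleft}
{\large \bf On the enstrophy cascade in the vanishing viscosity limit for 2D incompressible flows}\\[2em]

{\bf Abstract:} We construct vanishing viscosity solutions of the unforced Euler equations on the two-dimensional torus that have the Kraichnan--Batchelor spectrum $k^{-3}$ and carry a positive flux of enstrophy through arbitrarily small scales. Eyink conjectured in 2001 that such a cascade occurs. Our solutions exist on any prescribed time interval and near any smooth flow. We compute both the flux and the limit of the viscous enstrophy dissipation. The two can agree, and be constant in time, to any prescribed accuracy. Contrary to Eyink's expectation, the flux can also be negative.
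\end{flushleft}

\vspace{2em}

\section{Introduction}

We study the unforced Navier--Stokes equations on $\T^2=\R^2/(2\pi\Z)^2$ in vorticity form,
\begin{equation}\label{NS}
\partial_t \on + \un\cdot \grad \on = \nu \laplace \on,\qquad \un=-\grad^{\perp}(-\laplace)^{-1}\on,\qquad \on(0)=\on_0,
\end{equation}
and the Euler equations, which correspond to $\nu=0$. Here $z^\perp=(-z_2,z_1)$. The inverse Laplacian acts on the mean-free part of its argument, so that additive constants in the vorticity play no role.

The enstrophy $\frac12\|\on\|_{L^2}^2$ is dissipated at the rate $\nu\|\grad\on\|_{L^2}^2$. In the theory of two-dimensional turbulence of Kraichnan and Batchelor \cite{Kraichnan67,Batchelor69}, the nonlinearity carries enstrophy to ever smaller scales at a rate that does not vanish with $\nu$. This \emph{enstrophy cascade} comes with the energy spectrum $k^{-3}$.

For finite enstrophy, no such anomaly occurs. Nussenzveig Lopes, Seis and Wiedemann \cite{NSW21} and Ciampa, Crippa and Spirito \cite{CCS21}, extending work of Constantin, Drivas and Elgindi \cite{CDE22}, proved that strong $L^p$ convergence of the initial vorticities persists in time along a subsequence. For $p=2$, this implies $\nu\int_0^T\|\grad\on\|_{L^2}^2\,\dd t\to0$; see also \cite{LMN06,TranDritschel06}.

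A $k^{-3}$ spectrum, however, has logarithmically infinite enstrophy. Eyink \cite{Eyink01} therefore proposed to look for the cascade among the limits of solutions to \eqref{NS} that obey the Kraichnan--Batchelor bound
\begin{equation}\label{KB}
\limsup_{\nu\to0}\|\on\|_{L^2((0,T);B^0_{2,\infty})}<\infty .
\end{equation}
To measure it, let $\rho\in C_c^\infty(\R^2)$ be a nonnegative radial mollifier, write $\omega_\eps=\rho_\eps*\omega$, and set $\Sigma_\eps=(u\omega)_\eps-u_\eps\omega_\eps$. An Euler solution satisfies the balance
\begin{equation}\label{balance}
\partial_t\frac{\omega_\eps^2}2+\div\Big(u_\eps\frac{\omega_\eps^2}{2}+\omega_\eps\Sigma_\eps\Big)=\grad\omega_\eps\cdot\Sigma_\eps .
\end{equation}
The \emph{transport defect} and the \emph{viscous defect} are the limits
\[
Z^T=-\lim_{\eps\to0}\grad\omega_\eps\cdot\Sigma_\eps,\qquad Z^V=\lim_{\nu\to0}\nu|\grad\on|^2
\]
in the sense of distributions on $(0,T)\times\T^2$. Thus $Z^T$ is the flux of enstrophy to zero scale. Eyink conjectured that under \eqref{KB} both limits exist and coincide, so that in particular $Z^T\ge0$, and that they are nonzero for some solution.

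Lopes Filho, Mazzucato and Nussenzveig Lopes \cite{LMN06} disproved the equality by a steady radial vortex for which $Z^T=0$ and $Z^V\neq0$. In their example the nonlinearity vanishes and the dissipation is that of the heat equation. The existence of a cascade, that is, of a vanishing viscosity solution in the class \eqref{KB} with $Z^T\ne0$, has to our knowledge remained open. The goal of this paper is to settle it.

Our initial data consist of a smooth vorticity $\bar\omega_0$ and a small Kraichnan--Batchelor tail. We fix a smooth amplitude $a_0:\T^2\to\R$ and a smooth phase $\phi_0:\T^2\to\R/2\pi\Z$ whose gradient vanishes nowhere, for instance $\phi_0=x_1$. For $\delta>0$ and $\tau_0\ge0$, we set
\begin{equation}\label{data}
\begin{gathered}
\on_0=\bar\omega_0+\delta a_0\,G(\nu\tau_0,\phi_0),\\
G(s,\theta)=\sum_{k\ge1}\frac{e^{-sk^2}}{\sqrt k}\cos\big(k\theta+\pi\sqrt2\,k^2\big).
\end{gathered}
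\end{equation}
If $\tau_0=0$, this is a single datum of finite energy, independent of $\nu$. If $\tau_0>0$, the data are smooth and are cut off at the viscous scale. In both cases, \eqref{NS} has a unique solution in the energy class. We write $D_t$ for the derivative along particle trajectories.

\begin{theorem}\label{T1}
Let $T>0$ and let $\bar\omega_0,a_0,\phi_0$ be as above. There is a $\delta_0>0$ such that the following holds on $[0,T]\times\T^2$ for all $\delta\in(0,\delta_0]$ and $\tau_0\ge0$.
\begin{enumerate}
\item[(i)] As $\nu\to0$, the vorticities $\on$ remain bounded in $L^\infty_tB^0_{\infty,\infty}$, so that \eqref{KB} holds. The velocities $\un$ converge uniformly to a log-Lipschitz weak solution $u$ of the Euler equations, which does not depend on $\tau_0$.
\item[(ii)] Let $a$ and $\phi$ be transported by $u$, with initial values $a_0$ and $\phi_0$. Then $\grad\phi$ is continuous and vanishes nowhere, and the stretching rate
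\[
\lambda=D_t\log|\grad\phi|
\]
exists and is continuous. As $\delta\to0$, the functions $u$, $\grad\phi$ and $\lambda$ converge uniformly to their smooth counterparts $\bar u$, $\grad\bar\phi$ and $\bar\lambda$ for $\delta=0$.
\item[(iii)] The energy spectrum of $u$ is asymptotic to $\frac{\delta^2}4\|a_0\|_{L^2}^2k^{-3}$, in the sense that for every $t$ and every $\mu>1$,
\[
\lim_{K\to\infty}\frac12\big\|\mathbf 1_{\{K\le|D|\le\mu K\}}\omega(t)\big\|_{L^2}^2=\frac{\delta^2}{4}\|a_0\|_{L^2}^2\log\mu .
\]
\item[(iv)] Both defects exist. With $\tau$ defined by $D_t\tau=|\grad\phi|^2$ and $\tau(0)=\tau_0$, they are given by
\begin{equation}\label{defects}
Z^T=\frac{\delta^2}{4}a^2\lambda,\qquad Z^V=\frac{\delta^2}{8}a^2\frac{|\grad\phi|^2}{\tau}.
\end{equation}
\end{enumerate}
\end{theorem}

No subsequence is extracted, neither in $\nu$ nor in $\eps$, and $Z^T$ does not depend on $\rho$. Suitable choices of the smooth flow give the following.

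\begin{cor}\label{C1}
Let $T>0$ and $\kappa\in(0,1)$. Each of the following occurs for some data as in Theorem \ref{T1}.
\begin{enumerate}
\item[(a)] \emph{Direct cascade.} The datum does not depend on $\nu$, $Z^T\ge0$, and $\int Z^T\dx>0$ at every time.
\item[(b)] \emph{Reverse cascade.} The datum does not depend on $\nu$, $Z^T\le0$, and $\int Z^T\dx<0$ at every time.
\item[(c)] \emph{Nearly constant flux.} It holds that $\tau_0=\frac12$ and, with $\eta=\frac{\delta^2}4\|a_0\|_{L^2}^2>0$,
\[
|Z^V-Z^T|\le\kappa Z^T,\qquad \Big|\int_{\T^2}Z^T\dx-\eta\Big|\le\kappa\eta\qquad\mbox{at every time.}
\]
\end{enumerate}
\end{cor}

Part (a) gives the conjectured cascade. Part (b) shows that vanishing viscosity does not determine the sign of the flux. In part (c), the heat equation with the same data would dissipate at the limiting rate $\eta/(2t+1)$. For large $T$, almost all of the dissipation is therefore due to the nonlinearity.

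Formula \eqref{defects} also describes the failure of the equality found in \cite{LMN06}. In terms of the local dissipation wavenumber $k_d=|\grad\phi|/\sqrt{\nu\tau}$, it reads
\[
Z^T-Z^V=\frac{\delta^2}{4}a^2D_t\log k_d .
\]
The two defects thus agree precisely where the end of the inertial range is stationary along trajectories.

We point out what is not claimed. We do not obtain an example with $Z^T=Z^V$ exactly. The time interval is arbitrary but finite, and the small scales are locally one-dimensional. The tail is present in the data rather than created by the flow, but some infinite initial enstrophy is unavoidable by the results recalled above.

Among related results, Cheskidov, Constantin, Friedlander and Shvydkoy \cite{CCFS08} studied the enstrophy flux of vector fields at a fixed time. Jeong and Yoneda \cite{JeongYoneda21} obtained lower bounds on the enstrophy dissipation, which vanish with $\nu$, for data of bounded enstrophy. Flux laws for stochastically forced flows are known under hypotheses on the solutions \cite{BCPW20}, and Batchelor's spectrum is known for passive scalars \cite{BBP22}. The vorticities in Theorem \ref{T1} are active and unbounded. Even within the class of $L^p$ vorticities, $p<\infty$, solutions of the unforced Euler equations can be non-unique, according to the recent preprints \cite{Choi26,Coiculescu26,HQSZ26}.

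The mechanism behind \eqref{defects} is the straining of a short wave by a larger flow, as in Batchelor's theory \cite{Batchelor59,Batchelor69}. The difficulty is that the infinitely many octaves of the tail generate an unbounded velocity gradient. We show that its unbounded part is a shear along the level lines of $\phi$, which does not stretch $\grad\phi$. This is the principle of Chemin's striated regularity \cite{Chemin93}, adapted to viscous vortex patches in \cite{Danchin97,Hmidi05}. We combine it with H\"older exponents that decrease in time, as introduced by Bahouri and Chemin \cite{BahouriChemin94}. The quadratic phases in \eqref{data}, which go back to Hardy and Littlewood \cite{HardyLittlewood14}, spread each octave evenly in space.

\section{Proof}

Theorem \ref{T1} rests on the fact that the Navier--Stokes solution keeps the form \eqref{data} up to a small error, with coefficients that are regular uniformly in $\nu$.

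We may assume that $T\ge1$. Functions on $\T^2$ are regarded as periodic functions on $\R^2$, and phases as real functions with periodic gradient. The distance between $x$ and $y$ on the torus is denoted by $r$. We write
\[
L(r)=\log(e+1/r),\qquad \psi_\eps=\eps^{-2}\psi(\cdot/\eps),\qquad \hat\psi(\xi)=\int_{\R^2}\psi(y)e^{-i\xi\cdot y}\,\dd y.
\]
We fix $\chi\in C_c^\infty((\frac12,2))$ with $\sum_{j\ge0}\chi(2^{-j}s)=1$ for $s\ge1$, and set $u_j=\chi(2^{-j}|D|)u$.

Suppose for now that $\nu>0$ and $\tau_0>0$. The solution is then smooth, and we drop the superscript $\nu$. We set
\[
\LL=\partial_t+u\cdot\grad-\nu\laplace,\quad \ell(t)=\sqrt{\nu(t+\tau_0)},\quad \gamma=\frac1{4T},\quad\beta(t)=\frac12-\gamma t,
\]
so that $\frac14\le\beta\le\frac12$. We define $\phi,a,b,\tau$ by
\[
\LL\phi=\LL a=\LL b=0,\qquad \LL\tau=q:=\rho_{\ell}*|\grad\phi|^2,
\]
with initial values $\phi_0,a_0,\bar\omega_0,\tau_0$. Finally, we let
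\[
f=a\,G(\nu\tau,\phi),\qquad B=\grad^\perp\phi,\qquad S=B\cdot\grad u .
\]
Since $u$ is divergence-free, $\LL B=S$.

\begin{prop}\label{P1}
There are $\delta_0,\ell_0>0$ such that the following estimates hold on $[0,T]$ whenever $\delta\le\delta_0$ and $\ell(T)\le\ell_0$. The coefficients satisfy $|B|\sim1$, $\tau\sim t+\tau_0$ and
\begin{gather}
|B(x)-B(y)|\lesssim(r+\ell)^\beta,\label{p1}\\
|a(x)-a(y)|+|b(x)-b(y)|+\frac{|\tau(x)-\tau(y)|}{t+\tau_0}\lesssim r^\beta,\label{p2}\\
e^{\int_0^t\|\grad u\|_{L^\infty}}+|\grad a|+|\grad b|\lesssim\ell^{-1/8},\qquad \nu|\grad\tau|\lesssim\ell^{1+\beta}.\label{p3}
\end{gather}
The errors satisfy
\begin{gather}
|\LL f|\lesssim\frac{\ell^\beta}{t+\tau_0},\qquad|\omega-b-\delta f|\lesssim\delta\ell^\beta,\label{p4}\\
\|u-\bar u\|_{L^2}+\|\phi-\bar\phi\|_{L^2}\lesssim\delta+\nu.\label{p5}
\end{gather}
The velocity satisfies
\begin{gather}
\sup_j|\grad u_j|\lesssim1,\qquad |u(x)-u(y)|\lesssim rL(r+\ell),\label{p6}\\
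|S(x)-S(y)|\lesssim(r+\ell)^{1/5},\qquad\sum_{j>J}|B\cdot\grad u_j|\lesssim(2^{-J}+\ell)^{1/5}.\label{p7}
\end{gather}
The numbers $\delta_0,\ell_0$ and the implicit constants depend only on $T,\bar\omega_0,a_0,\phi_0$.
\end{prop}

The proof needs two lemmas. The first one concerns the profile. Let $c_k=\frac12|k|^{-1/2}e^{i\pi\sqrt2\,k|k|}$. For a Schwartz function $m$ on $\R$, we set
\[
F^m(s,\theta)=\sum_{k\ne0}m(sk)c_ke^{ik\theta}.
\]
For $N\in\{1,2,4,\dots\}$, we denote by $F^m_N$ the same sum with the additional factor $\chi(|k|/N)$. Notice that $G(s^2,\theta)=F^g(s,\theta)$ for $g(z)=e^{-z^2}$, and that $s\partial_sF^m=F^{zm'}$. Negative powers of $\partial_\theta$ denote mean-free primitives.

\begin{lemma}\label{L1}
\emph{(a)} For all $n\in\Z$ and $p\ge0$, it holds that
\[
|\partial_\theta^nF^m_N(s,\theta)|\lesssim N^n(1+Ns)^{-p}.
\]
In particular, $|F^m|\lesssim L(s)$ and $|\partial_\theta^nF^m|\lesssim s^{-n}$ for $n\ge1$.

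\emph{(b)} Let $m_1,m_2$ be Schwartz functions with $m_1(0)=0$. Let $P$ be one of the functions
\[
F^{m_1}\qquad\mbox{and}\qquad F^{m_1}F^{m_2}-\frac14\int_\R m_1(z)m_2(-z)\frac{\dd z}{|z|}.
\]
Then $P$ and its Fourier coefficients in $\theta$ satisfy, for $0<s\le1$ and $p\in\Z$,
\begin{equation}\label{Pclass}
|P|+|s\partial_sP|\lesssim L(s)^2,\qquad|\hat P(s,p)|\lesssim s(1+p^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $d(p)$ be the distance from $\sqrt2\,p$ to $\Z$, and recall that $d(p)\gtrsim1/|p|$ for $p\ne0$.

(a) Let $h$ be supported in $[\frac12,2]$ with $\|h\|_{C^2}\le1$. Expanding the square and summing by parts twice, we find
\begin{align*}
\Big|\sum_kh\big(\tfrac kN\big)e^{i(\pi\sqrt2k^2+k\theta)}\Big|^2&\le\sum_{|p|\le2N}\Big|\sum_kh\big(\tfrac kN\big)\bar h\big(\tfrac{k-p}N\big)e^{2\pi i\sqrt2\,pk}\Big|\\
&\lesssim\sum_{|p|\le2N}\frac{N}{(1+Nd(p))^2}\lesssim N.
\end{align*}
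The last step holds because the points $\sqrt2\,p$, $|p|\le2N$, have mutual distances $\gtrsim1/N$ modulo $1$. We apply this to $h(z)=z^{n-1/2}\chi(z)m(\pm Nsz)$ or its conjugate, whose $C^2$ norm decays faster than any power of $1+Ns$.

(b) The first bound follows from (a). The second one is clear for $F^{m_1}$, since $|m_1(z)|\lesssim|z|$. The $p$-th coefficient of the product is
\[
\sum_{k\ne0,p}m_1(sk)\,m_2(s(p-k))\,c_k\overline{c_{k-p}}.
\]
For $p=0$, this is a Riemann sum of mesh $s$ for the constant subtracted in the definition of $P$. The integrand has bounded variation, so the error is $O(s)$. For $p\neq0$, the terms with $|k|\le2|p|$ contribute $O(sp^2)$. For $\pm k>2|p|$, the summand equals
\[
\frac s4\cdot\frac{m_1(sk)}{s|k|}\cdot m_2(s(p-k))\cdot\sqrt{\frac k{k-p}}\cdot e^{\pm i\pi\sqrt2(2kp-p^2)}.
\]
The three middle factors are bounded and have bounded variation in $k$, uniformly in $s$ and $p$. Summation by parts gives the bound $s/d(p)\lesssim s|p|$.
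\end{proof}

The second lemma says that convolutions act on $f$ as if its coefficients were frozen.

\begin{lemma}\label{L2}
Let $\frac14\le\beta\le\frac12$ and $0<\ell\le1$. Suppose that $|\grad\phi|\sim1$, $|a|\lesssim1$, $\sigma\sim\ell$ and
\[
|\grad\phi(x)-\grad\phi(y)|\lesssim(r+\ell)^\beta,\qquad|a(x)-a(y)|+\frac{|\sigma(x)-\sigma(y)|}{\ell}\lesssim r^\beta .
\]
Then $f=aG(\sigma^2,\phi)$ satisfies, for every Schwartz function $\psi$ and $0<\eps\le1$,
\begin{equation}\label{freeze}
\psi_\eps*f=a\sum_{k\neq0}\hat\psi(\eps k\grad\phi)\,e^{-\sigma^2k^2}c_ke^{ik\phi}+O\big(\eps^\beta L(\eps+\ell)\big).
\end{equation}
If $\hat\psi$ is supported in an annulus, the first term on the right-hand side is $O((1+\ell/\eps)^{-1})$.
\end{lemma}

\begin{proof}
For a function $H(x,\theta)$, we define
\[
\EE(\psi,H)=\int_{\R^2}\psi(y)\Big[H\big(x-\eps y,\phi(x-\eps y)\big)-H\big(x,\phi(x)-\eps y\cdot\grad\phi(x)\big)\Big]\dd y.
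\]
The error in \eqref{freeze} is $\sum_N\EE(\psi,H_N)$, where $H_N=aF^g_N(\sigma,\theta)$. Let $w=(1+N\ell)^{-2}$. By Lemma \ref{L1}(a), for every $n\in\Z$,
\[
|\partial_\theta^nH_N|\lesssim wN^n,\qquad|\partial^n_\theta H_N(x,\theta)-\partial^n_\theta H_N(y,\theta)|\lesssim wN^nr^\beta .
\]
The last assertion of the lemma follows, because only blocks with $N\eps\sim1$ contribute to the term in question.

The two phases in $\EE$ differ by $O(\eps|y|(\eps|y|+\ell)^\beta)$. For $N\eps\le1$, this gives
\[
|\EE(\psi,H_N)|\lesssim w\eps^\beta+wN\eps(\eps+\ell)^\beta\lesssim\frac{\eps^\beta}{1+N\ell},
\]
where we have used $N\eps\ell^\beta\le(N\ell)^\beta\eps^\beta$. The sum of these terms is $O(\eps^\beta L(\eps+\ell))$.

Now let $N\eps>1$. We say that a function $H$, mean-free in $\theta$, has size $h$ if for every $n\in\Z$ the function $\partial_\theta^nH$ is $O(hN^n)$ and its increments in $x$ are $O(hN^n(r+\ell)^\beta)$. The argument just given yields
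\begin{equation}\label{direct}
|\EE(\psi,H)|\lesssim hN\eps(\eps+\ell)^\beta .
\end{equation}
To improve on this, we integrate by parts. The components of $Y=|\grad\phi|^{-2}\grad\phi\,\partial_\theta^{-1}H$ have size $h/N$. Let $\tilde Y$ be the mollification of $Y$ in $x$ at scale $1/N$, and let $h'=h(1/N+\ell)^\beta$. Then $|\tilde Y-Y|\lesssim h'/N$ and
\begin{equation}\label{ibp}
\div\big[\tilde Y(x,\phi(x))\big]=\grad\phi\cdot\partial_\theta\tilde Y+\grad_x\cdot\tilde Y=H(x,\phi(x))+O(h').
\end{equation}
For the frozen term there is an exact identity: the divergence in $y$ of $Y(x,\phi(x)-\eps y\cdot\grad\phi(x))$ is $-\eps H(x,\phi(x)-\eps y\cdot\grad\phi(x))$. Since $\eps^{-1}<N$, it follows that
\[
\EE(\psi,H)=\frac1\eps\sum_{i=1}^2\EE(\partial_i\psi,Y_i)+O(h').
\]
We apply this twice, starting from $H_N$, which has size $w$, and then use \eqref{direct}. As $w\ell^\beta\le N^{-\beta}$, we obtain
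\[
|\EE(\psi,H_N)|\lesssim\frac{w(\eps+\ell)^\beta}{N\eps}+w\Big(\frac1N+\ell\Big)^\beta\lesssim\frac{\eps^\beta}{N\eps}+N^{-\beta}.
\]
The sum over $N>1/\eps$ is $O(\eps^\beta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
We use a continuity argument with a large parameter $\Lambda\ge1$, and set $M(t)=\Lambda e^{(\Lambda+1)t}$. Constants denoted by $C_0$ depend only on $T,\bar\omega_0,a_0,\phi_0$. Constants denoted by $C$, and implicit ones, may also depend on $\Lambda$. The numbers $\delta_0$ and $\ell_0$ are chosen last. Notice that $\nu\le\ell_0^2$.

With $\bar B=\grad^\perp\bar\phi$, we assume that on some interval $[0,t_*]$,
\begin{align}
\|B-\bar B\|_{L^\infty}&\le\tfrac12\min_{[0,T]\times\T^2}|\bar B|,\tag{H1}\label{H1}\\
|B(x)-B(y)|&\le M(r+\ell)^\beta,\tag{H2}\label{H2}\\
|u(x)-u(y)|&\le\tfrac12\big(\Lambda+\gamma L(r+\ell)\big)r.\tag{H3}\label{H3}
\end{align}
We will derive all the assertions on $[0,t_*]$ and recover these three bounds with an additional factor $\frac12$. This suffices, because the solution is smooth. To start the argument, observe that \eqref{H1} and \eqref{H2} hold at $t=0$ for large $\Lambda$, and that \eqref{H3} is not used below when $t_*=0$.

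\medskip

\emph{Step 1. Transport estimates.} Fix $t\le t_*$. Let $X_s$ and $Y_s$, $0\le s\le t$, be the backward stochastic trajectories associated with $\LL$ that end at $x$ and $y$ and are driven by the same Brownian motion. For smooth $h$,
\begin{equation}\label{FK}
h(t,x)=\mathbb E\Big[h(0,X_0)+\int_0^t\LL h(s,X_s)\,\dd s\Big].
\end{equation}
The noise cancels in $X_s-Y_s$. Hence the distance $r_s$ is Lipschitz in $s$, and $|\dot r_s|$ is bounded by the right-hand side of \eqref{H3}. Let $R_s$ be any of $r_s$, $r_s+\ell(s)$ and $\ell(s)$. Since $\ell$ increases and $\log(1/R_s)\ge L(R_s)-3$, we have
\begin{equation}\label{weight}
\begin{aligned}
\frac{\dd}{\dd s}\log\big(MR_s^\beta\big)&\ge\Lambda+1+\gamma\big(L(R_s)-3\big)-\frac14\big(\Lambda+\gamma L(R_s)\big)\\
&\ge\frac34\big(\Lambda+\gamma L(R_s)\big).
\end{aligned}
\end{equation}
In particular, $Mr_s^\beta$ increases. For large $\Lambda$, \eqref{FK} thus gives
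\begin{equation}\label{ab}
|a(x)-a(y)|+|b(x)-b(y)|\le Mr^\beta .
\end{equation}
By \eqref{H1} and \eqref{H2}, the source of $\tau$ satisfies
\[
q\sim1,\qquad\big|q-|B|^2\big|\lesssim\ell^\beta,\qquad|\grad q|\lesssim\ell^{\beta-1},\qquad|q(x)-q(y)|\lesssim r^\beta.
\]
Therefore $\tau\sim t+\tau_0$, and \eqref{p2} follows from \eqref{FK} in the same way.

By \eqref{H3}, $\|\grad u\|_{L^\infty}\le\frac12(\Lambda+\gamma L(\ell))$. Since $\ell(s)\ge\ell(t)\sqrt{s/t}$, we have $\int_0^tL(\ell(s))\,\dd s\le T(L(\ell(t))+1)$. This proves the first bound in \eqref{p3}. Next, \eqref{weight} with $R_s=\ell(s)$ shows that $e^{\int_s^t\|\grad u\|_{L^\infty}}\ell(s)^{\beta(s)}\lesssim\ell(t)^{\beta(t)}$. By the maximum principle,
\[
\|\grad\tau(t)\|_{L^\infty}\le\int_0^te^{\int_s^t\|\grad u\|_{L^\infty}}\|\grad q(s)\|_{L^\infty}\,\dd s\lesssim\ell^\beta\int_0^t\frac{\dd s}{\ell(s)}\le\frac{2\ell^{1+\beta}}{\nu}.
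\]
This completes \eqref{p3}.

\medskip

\emph{Step 2. The errors.} Because $\partial_sG=\partial_\theta^2G$, the chain rule gives
\begin{align*}
\nu^{-1}\LL f={}&a\,\partial_\theta^2G\,\big(q-|\grad\phi|^2\big)-2a\,\partial_\theta^3G\,\nu\grad\tau\cdot\grad\phi-a\,\partial_\theta^4G\,|\nu\grad\tau|^2\\
&-2\grad a\cdot\big(\partial_\theta G\,\grad\phi+\partial_\theta^2G\,\nu\grad\tau\big).
\end{align*}
Here $|\partial_\theta^nG|\lesssim\ell^{-n}$ by Lemma \ref{L1}(a). By Step 1, each term is $O(\ell^{\beta-2})$, which is the first bound in \eqref{p4}. The function $\omega-b-\delta f$ vanishes initially, and $\LL$ maps it to $-\delta\LL f$. Since $\ell(s)^{\beta(s)}\le\ell(s)^{\beta(t)}$, integration in time gives the second bound in \eqref{p4}. In particular, $|\omega|\lesssim L(\ell)$.

We also need the crude estimate
\begin{equation}\label{crude}
\|\grad\omega\|_{L^\infty}\lesssim\ell^{-2}.
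\end{equation}
For $t\le\tau_0$, it follows from $\|\grad\omega(0)\|_{L^\infty}\lesssim1/\ell(t)$ and \eqref{p3}. For $t>\tau_0$, we observe that
\[
\omega^2+\nu(2s-t)\,e^{-2\int_{t/2}^s\|\grad u\|_{L^\infty}}|\grad\omega|^2
\]
is a subsolution for $\LL$ on $t/2\le s\le t$. Since $\nu t\sim\ell^2$, this yields $|\grad\omega|\lesssim\ell^{-9/8}L(\ell)$.

For \eqref{p5}, let $V=a_0|\grad\phi_0|^{-2}\grad\phi_0$. Every mean-free $h(\theta)$ satisfies
\[
a_0h(\phi_0)=\div\big(V\partial_\theta^{-1}h(\phi_0)\big)-(\div V)\,\partial_\theta^{-1}h(\phi_0).
\]
By the coarea formula, it follows that
\begin{equation}\label{Hminus}
\|a_0h(\phi_0)\|_{H^{-1}}\le C_0\|\partial_\theta^{-1}h\|_{L^2}.
\end{equation}
Hence $\|u(0)-\bar u(0)\|_{L^2}\le C_0\delta$. The energy estimate relative to the smooth Euler solution $\bar u$ gives $\|u-\bar u\|_{L^2}\le C_0(\delta+\nu)$. The same bound for $\phi-\bar\phi$ follows from $\LL(\phi-\bar\phi)=(\bar u-u)\cdot\grad\bar\phi+\nu\laplace\bar\phi$.

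\medskip

\emph{Step 3. Dyadic blocks of the velocity.} The entries of $\grad u_j$ and $2^{-j}\grad^2u_j$ are of the form $\psi_{2^{-j}}*\omega$, where $\hat\psi$ is supported in an annulus and does not depend on $j$. We decompose $\omega$ according to \eqref{p4}. We estimate $b$ by \eqref{ab}, and apply Lemma \ref{L2} to $f$ with $\sigma=\sqrt{\nu\tau}$. Apart from the leading term in \eqref{freeze}, the result is bounded by
\[
E_j=\big(C_0M+C\delta L(2^{-j}+\ell)\big)2^{-j\beta}+C\delta\ell^\beta .
\]
In the leading term at a point $x$, the symbol is evaluated at multiples of $\grad\phi(x)$. \emph{This term therefore vanishes when one of the derivatives is taken in the direction $B(x)$.} We also have $|\grad u_j|\lesssim2^{-j}\ell^{-2}$ by \eqref{crude}. With $E_j'=\min\{E_j,C2^{-j}\ell^{-2}\}$, we conclude that
\begin{equation}\label{blocks}
|\grad u_j|\le E_j'+\frac{C\delta}{1+2^j\ell},\qquad|B\cdot\grad u_j|\le E_j',\qquad|(B\cdot\grad)\grad u_j|\le2^jE_j .
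\end{equation}
For $\ell\le R\le2\pi$, it holds that
\begin{equation}\label{tail}
\sum_{2^{-j}\le R}E_j'\le\big(C_0M+C\delta L(R)\big)R^\beta\lesssim R^{1/5}.
\end{equation}
Indeed, the terms with $2^{-j}\le\ell^3$ sum to at most $C\ell\le R^\beta$. There are $O(L(\ell))$ other terms, and $\ell^\beta L(\ell)\lesssim R^\beta L(R)$. This also proves the second bound in \eqref{p7}.

\medskip

\emph{Step 4. Improvement of \eqref{H1} and \eqref{H3}.} Mollifying at scale $\eps$ and using \eqref{H2} and \eqref{p5}, we get
\[
\|B-\bar B\|_{L^\infty}\lesssim(\eps+\ell)^{1/4}+\eps^{-2}(\delta+\nu).
\]
Choosing first $\eps$ and then $\delta_0,\ell_0$ small improves \eqref{H1}.

By \eqref{tail}, there is a $j_0$, depending on $\Lambda$, such that $\sum_{j>j_0}E_j'\le1$ for small $\ell_0$. By \eqref{p5}, $\sum_{j\le j_0}|\grad u_j-\grad\bar u_j|\le1$ for small $\delta_0,\ell_0$. Since $\bar u$ is smooth, \eqref{blocks} now yields, for every $R>0$,
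\begin{equation}\label{partial}
\sup_j\|\grad u_j\|_{L^\infty}\le C_0,\qquad\sum_{2^{-j}>R}\|\grad u_j\|_{L^\infty}\le C_0+C\delta L(R+\ell).
\end{equation}
We take $R=r$, and use $\|u_j\|_{L^\infty}\le C_02^{-j}$ for the remaining blocks. This gives
\[
|u(x)-u(y)|\le\big(C_0+C\delta L(r+\ell)\big)r.
\]
We have proved \eqref{p6}, and we have improved \eqref{H3} provided that $\Lambda\ge4C_0$ and $C\delta_0\le\gamma/4$.

\medskip

\emph{Step 5. Improvement of \eqref{H2}.} Let $R=r+\ell$. By \eqref{blocks},
\begin{align*}
|S(x)-S(y)|\le{}&2\sum_{2^{-j}\le R}E_j'+|B(x)-B(y)|\sum_{2^{-j}>R}\|\grad u_j\|_{L^\infty}\\
&+r\sum_{2^{-j}>R}\sup_z\big|(B(y)\cdot\grad)\grad u_j(z)\big|,
\end{align*}
where $z$ ranges over the shortest segment from $x$ to $y$. Replacing $B(y)$ by $B(z)$, we see that the supremum is at most $2^j(E_j+C_0MR^\beta)$. For $2^{-j}>R$, we have $E_j\le(C_0M+C\delta L(R))2^{-j\beta}$. Together with \eqref{tail}, \eqref{H2} and \eqref{partial}, this gives
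\[
|S(x)-S(y)|\le\big(C_0+C\delta L(R)\big)MR^\beta\le\frac38\big(\Lambda+\gamma L(R)\big)MR^\beta,
\]
if $\Lambda$ is large compared with $C_0$ and $\delta_0$ is small. This completes \eqref{p7}.

Along the trajectories of Step 1, with $R_s=r_s+\ell(s)$, the right-hand side is at most $\frac12\frac{\dd}{\dd s}(MR_s^\beta)$ by \eqref{weight}. Moreover, $|B(0,X_0)-B(0,Y_0)|\le\frac12M(0)R_0^{\beta(0)}$ for large $\Lambda$. Since $\LL B=S$, formula \eqref{FK} yields
\[
|B(x)-B(y)|\le\tfrac12M(r+\ell)^\beta.
\]
This improves \eqref{H2} and closes the argument.
\end{proof}

To compute the defects, we need one more lemma, which averages out the phase.

\begin{lemma}\label{L3}
Let $P$ satisfy \eqref{Pclass}. Let $A,\zeta,\phi$, possibly depending on $\eps$, satisfy $|A|\lesssim1$, $\zeta\sim1$ and $|\grad\phi|\sim1$. Suppose that the increments of $A$, $\zeta$ and $\grad\phi$ are $O((r+\eps)^{1/5})$. Then, for small $\eps$,
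\[
\Big|\int_{\T^2}A\,P(\eps\zeta,\phi)\dx\Big|\lesssim\eps^{1/50}L(\eps)^2.
\]
\end{lemma}

\begin{proof}
The mean of $P(s,\cdot)$ is $O(s)$, so we may subtract it. We split the Fourier series of the primitive at $|p|=s^{-2/5}$ and use the Cauchy--Schwarz inequality for the high modes. This gives
\[
|\partial_\theta^{-1}P|\lesssim s\cdot s^{-4/5}+s^{1/5}\|P\|_{L^2_\theta}\lesssim s^{1/5}L(s)^2.
\]
Let $Y=A|\grad\phi|^{-2}\grad\phi\,\partial_\theta^{-1}P(\eps\zeta,\theta)$, and let $\tilde Y$ be its mollification in $x$ at scale $\eps^{1/10}$. As in \eqref{ibp},
\[
\div\big[\tilde Y(x,\phi(x))\big]=A\,P(\eps\zeta,\phi)+O\big((\eps^{1/50}+\eps^{1/5-1/10})L(\eps)^2\big).
\]
The left-hand side integrates to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We restore the superscript $\nu$. It is enough to treat data \eqref{data} with positive parameters $\tau_0^\nu\to\tau_0$. Indeed, if $\nu$ is fixed and this parameter tends to zero, the initial velocities converge in $L^2$ by \eqref{Hminus}. The Navier--Stokes velocities then converge in $C_tL^2_x$, and smoothly for $t>0$. Hence \eqref{p6} also holds for $\tau_0=0$, and replacing $\tau_0=0$ by a sufficiently small $\tau_0^\nu>0$ changes none of the limits in the theorem.

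\medskip

\emph{Step 1. Convergence of the velocities.} Let $\nu/2\le\nu'\le\nu$ and $w=u^\nu-u^{\nu'}$, where the two solutions may have different parameters $\tau_0$ in a bounded set. Since $\sum_k(1-e^{-sk^2})^2k^{-3}\lesssim s$, estimate \eqref{Hminus} gives $\|w(0)\|_{L^2}^2\lesssim\nu$. The energy estimate reads
\[
\frac12\frac{\dd}{\dd t}\|w\|_{L^2}^2+\nu'\|\grad w\|_{L^2}^2\le\|\grad\un\|_{L^\infty}\|w\|_{L^2}^2+(\nu-\nu')\|\grad\un\|_{L^2}\|\grad w\|_{L^2}.
\]
By \eqref{p3} and \eqref{p6}, we obtain $\|w\|_{L^2}^2\lesssim\nu^{-1/8}\cdot\nu L(\nu)^2$. Summing over dyadic viscosities shows that the whole family $\un$ converges in $C_tL^2_x$ to a limit $u$ that is independent of $\tau_0$. This limit is a weak solution of the Euler equations. By \eqref{p6}, it is log-Lipschitz, the convergence is uniform, and $\on$ is bounded in $L^\infty_tB^0_{\infty,\infty}$. This proves (i).

\medskip

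\emph{Step 2. Convergence of the coefficients.} The field $u$ has a unique flow, which preserves measure. By Osgood's lemma, the stochastic trajectories converge to this flow in probability, uniformly in their endpoints. By \eqref{FK}, the functions $\phi^\nu,a^\nu,b^\nu$ converge uniformly to the functions $\phi,a,b$ transported by $u$. By \eqref{p1}, $B^\nu\to B=\grad^\perp\phi$ uniformly, and thus also $\tau^\nu\to\tau$. By \eqref{p7},
\[
S^\nu\to S:=\sum_jB\cdot\grad u_j\qquad\mbox{uniformly,}
\]
and $S$ is continuous and $C^{1/5}$ in $x$. Passing to the limit in \eqref{FK} for $B^\nu$ gives $D_tB=S$. Hence $\lambda=B\cdot S/|B|^2$ has the same regularity.

The bounds \eqref{p1}, \eqref{p6} and \eqref{p7} are uniform in $\delta$. Together with \eqref{p5}, they show that $u$, $B$ and $S$ converge uniformly to $\bar u$, $\bar B$ and $\bar B\cdot\grad\bar u$ as $\delta\to0$. This proves (ii).

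\medskip

\emph{Step 3. The spectrum.} Let $\psi$ be a radial Schwartz function, and write $\hat\psi(\xi)=m(|\xi|)$ with $m$ even. We let $\nu\to0$ in \eqref{p4} and \eqref{freeze} for fixed $\eps$. Using the H\"older continuity of $b$, we find
\begin{equation}\label{filtered}
\psi_\eps*\omega=m(0)\,b+\delta a\,F^m(\eps|B|,\phi)+O(\eps^{1/5}).
\end{equation}
If $m$ is real and vanishes near the origin, Lemmas \ref{L1}(b) and \ref{L3} give
\[
\lim_{\eps\to0}\|\psi_\eps*\omega(t)\|_{L^2}^2=\frac{\delta^2}2\|a(t)\|_{L^2}^2\int_0^\infty m(z)^2\frac{\dd z}{z}.
\]
Since $\|a(t)\|_{L^2}=\|a_0\|_{L^2}$, assertion (iii) follows by approximating the indicator function of $[1,\mu]$ from above and below.

\medskip

\emph{Step 4. The transport defect.} The product $u\omega$ is well defined, because $u\in C^s$ and $\omega\in C^{s-1}$ for all $s<1$. It is given by
\[
\omega u^\perp=\div(u\otimes u)-\tfrac12\grad|u|^2.
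\]
Hence $\Sigma_\eps$ is a combination of first derivatives of $(u\otimes u)_\eps-u_\eps\otimes u_\eps$. This commutator does not change when a constant is subtracted from $u$, and $u$ oscillates by $O(\eps L(\eps))$ on balls of radius $O(\eps)$. Therefore
\[
|\Sigma_\eps|\lesssim\eps L(\eps)^2,\qquad|u_\eps-u|\lesssim\eps L(\eps).
\]
We apply \eqref{filtered} with $\psi=\rho$, so that $m(0)=1$, and set $W_\eps=b+\delta aF^m(\eps|B|,\phi)$. Then $|\omega_\eps|\lesssim L(\eps)$, and $\omega_\eps^2-W_\eps^2\to0$ uniformly. The balance \eqref{balance} becomes
\[
\grad\omega_\eps\cdot\Sigma_\eps=\partial_t\frac{W_\eps^2}{2}+\div\Big(u\frac{W_\eps^2}2\Big)+o(1)=W_\eps D_tW_\eps+o(1)
\]
in the sense of distributions. The last equality holds because $W_\eps$ is continuously differentiable along the measure preserving flow. As $a,b,\phi$ are constant along trajectories,
\[
W_\eps D_tW_\eps=\delta a\lambda\,\big(b+\delta aF^m\big)F^{zm'},
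\]
with the profiles evaluated at $(\eps|B|,\phi)$. By Lemmas \ref{L1}(b) and \ref{L3}, this converges in distributions to
\[
\delta^2a^2\lambda\cdot\frac12\int_0^\infty m\,m'\,\dd z=-\frac{\delta^2}4a^2\lambda .
\]
This is the first formula in \eqref{defects}.

\medskip

\emph{Step 5. The viscous defect.} We work on $[t_0,T]$ for some $t_0>0$, where $\ell\sim\sqrt\nu$. Let $W^\nu=b^\nu+\delta f^\nu$, so that $|W^\nu|\lesssim L(\ell)$. We compare the identities
\[
\nu|\grad\on|^2=-\tfrac12\LL\big((\on)^2\big),\qquad\nu|\grad W^\nu|^2=-\tfrac12\LL\big((W^\nu)^2\big)+\delta W^\nu\LL f^\nu .
\]
By \eqref{p4}, both $(\on)^2-(W^\nu)^2$ and $W^\nu\LL f^\nu$ tend to zero uniformly. Since $\un$ is bounded and divergence-free, the difference of the two left-hand sides tends to zero in distributions. By \eqref{p3} and Lemma \ref{L1}(a), only the derivative of the phase contributes to $\sqrt\nu\,\grad W^\nu$ in the limit. With $m(z)=ize^{-z^2}$, we thus have, uniformly,
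\[
\nu|\grad W^\nu|^2=\delta^2(a^\nu)^2\frac{|\grad\phi^\nu|^2}{\tau^\nu}\,F^m\big(\sqrt{\nu\tau^\nu},\phi^\nu\big)^2+o(1).
\]
We apply Lemma \ref{L3} with $\eps=\sqrt\nu$ and $\zeta=\sqrt{\tau^\nu}$. It allows us to replace the square of $F^m$ by
\[
\frac14\int_\R|z|e^{-2z^2}\,\dd z=\frac18.
\]
In view of Step 2, this proves the second formula in \eqref{defects}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
By Theorem \ref{T1}(ii), the trajectories and the functions $\grad\phi$, $\lambda$ and $\tau$ converge uniformly as $\delta\to0$. It therefore suffices to verify strict inequalities for the smooth flow, along the trajectories that start in the support of $a_0$.

For (a) and (b), we take the steady flow $\bar u=(\sin x_2,0)$, the phase $\phi_0=x_1+t_1\sin x_2$, and a nonzero $a_0$ supported in $\{|x_2|\le1\}$. Then $\bar\phi=x_1-(t-t_1)\sin x_2$ and
\[
\bar\lambda=\frac{(t-t_1)\cos^2x_2}{1+(t-t_1)^2\cos^2x_2}.
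\]
On $[0,T]\times\{|x_2|\le1\}$, this is strictly positive for $t_1=-1$ and strictly negative for $t_1=T+1$. We choose $\tau_0=0$.

For (c), we take the steady flow $\bar u=(\sin x_1\cos x_2,-\cos x_1\sin x_2)$, the phase $\phi_0=x_2$ and $\tau_0=\frac12$. At the stagnation point $x=0$, we have $|\grad\bar\phi|=e^t$, $\bar\lambda=1$ and $\bar\tau=\frac12e^{2t}$. By \eqref{defects}, the ratio $Z^V/Z^T$ equals $|\grad\phi|^2/(2\tau\lambda)$, and for the smooth flow this expression equals $1$ at the origin. We choose a nonzero $a_0$ supported so close to the origin that this expression and $\bar\lambda$ stay within $\kappa/2$ of $1$ up to time $T$, along all trajectories starting in its support. The claim follows for small $\delta$.
\end{proof}

\end{document}
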